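\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\bW{\mathbf{W}}
\def\bS{\mathbf{S}}
\def\bN{\mathbf{N}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\title{Goresky-MacPherson Calculus\\ for Kac-Moody Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
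For every flag variety $G/P$ of a Kac-Moody group of infinite type, we determine the subring of the equivariant cohomology generated in degree 2. Its spectrum is a nondegenerate quadric cone if $G$ is symmetrizable and $P$ is a Borel subgroup, and an affine space otherwise. In indefinite type, the full rational ring is a polynomial algebra over this subring. We also describe the spectrum of the full ring as a fixed point arrangement for a completion of the Weyl group, proalgebraic in characteristic 0 and profinite in characteristic $p$. As an application we find the Zariski closure of the vertices of the moment map images.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed point arrangements}
For a torus $T$ acting on a space $X$, write $\widehat H^*_T(X)$ for the subring of $H^*_T(X)$ generated in degrees 0 and 2. Each fixed point determines a copy of the Lie algebra $\ft$ inside $H_2^T(X)$. The union of these subspaces is the \emph{fixed point arrangement}. Goresky and MacPherson \cite{GM} identified it with $\Spec\widehat H^*_T(X)$ for equivariantly formal projective varieties with finitely many fixed points.

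Yun \cite{Y} showed that for ind-varieties one has to take the Zariski closure. For the full flag variety of an untwisted loop group, with loop rotation included in $T$, he proved that this closure is a nondegenerate quadric cone. Building on \cite{BF}, he also identified the spectrum of the full complex cohomology ring with a deformation to a normal cone.

\subsection{Main results}
We treat all Kac-Moody groups and all parabolic subgroups. Decomposable Cartan matrices give products, and finite type is classical. So let $A$ be an indecomposable generalized Cartan matrix of size $n$ and of infinite type, with group $G$ and Weyl group $W$. Let $P\neq G$ be a standard parabolic subgroup, and let $T$ be the adjoint torus.

In theorem \ref{th:cone} we show that $\widehat H^*_T(G/P;\ZZ)$ is a polynomial ring, with one exception: if $A$ is symmetrizable and $P=B$, there is exactly one relation, an explicit nondegenerate quadric.

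In theorem \ref{th:poly} we show that, in indefinite type, there are no other relations in any degree. The ring $H^*_T(G/P;\QQ)$ is a polynomial algebra over $\widehat H^*_T(G/P;\QQ)$ on a set of Schubert classes, whose degrees are read off from the growth series of $W$.

We then extend the fixed point description from degree 2 to the whole ring. This requires completing $W$.
\begin{itemize}
\item Over $\CC$, let $A$ be indefinite with $n\ge3$, and let $\bW$ be the proalgebraic completion of $W$. The fiber of $H^*_T(G/B)$ at any $x\neq0$ in $\ft$ is the ring of those regular functions on $\bW$ on which the stabilizer of $x$ acts unipotently (theorem \ref{th:zero}).
\item In characteristic $p$, for every $A$, the scheme $\Spec H^*_T(G/B)$ is a reduced union of copies of $\ft$. They are indexed by the completion of $W$ along the finite $p$-quotients of its level $p$ congruence subgroup. We determine exactly where two of them meet (theorem \ref{th:p}).
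\end{itemize}
Both theorems are proved for all $G/P$. We do not give a combinatorial rule for choosing the generators in theorem \ref{th:poly}, nor a presentation by equations in characteristic $p$.

\subsection{Other results and applications}
The results in characteristic 0 rest on theorem \ref{th:orbit}, which computes the Zariski closures of $W$-orbits in the Cartan subalgebra. It also shows that the fixed points have Zariski dense moment image in a quadric when $A$ is symmetrizable, and in all of $\ft^*$ when it is not (corollary \ref{c:moment}). This sharpens and extends the paraboloid theorems of \cite{AP} and \cite{Y}.

\subsection{Earlier work}
The closest result is due to Zhao, Jin and Zhang \cite{ZJZ}, who computed the ordinary rational cohomology ring of $G/B$ in indefinite type. They used the work of Kac and Peterson \cite{K2,KP} (see also \cite{Ki}) and the determination of the polynomial $W$-invariants by Moody \cite{Mo} and Zhao-Jin \cite{ZJ}. For $P=B$ and $A$ indefinite, theorems \ref{th:cone} and \ref{th:poly} are equivariant lifts of their result and can be deduced from it. The proof given here does not use it. To our knowledge, theorem \ref{th:poly} for $P\ne B$ and theorems \ref{th:zero} and \ref{th:p} are new.

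The Zariski closure of an irreducible reflection group was found by Benoist and de la Harpe \cite{BH} in the orthogonal case, and by Audibert, Douba, Lee and Marquis \cite{ADLM} in general. This yields theorem \ref{th:orbit} for invertible $A$ with $n\geq3$. We give a direct proof that also covers singular $A$. For developments of \cite{Y} within affine type, see \cite{An} (integral coefficients in type A) and \cite{Lo} ($K$-theory).

\subsection{Conventions}
Cohomology rings are direct sums of their graded pieces. Coefficients are complex unless stated otherwise. References to \cite{Y} follow the numbering of its first arXiv version.

\section{Equivariant cohomology of Kac-Moody flag varieties}

\subsection{Notations concerning the Cartan matrix}\label{ss:cartan}
We follow \cite{K1}. Let $A=(a_{ij})_{i,j\in I}$, $I=\{1,\dots,n\}$, be indecomposable and of affine or indefinite type. Let $\fh$ be a realization, with simple roots and coroots satisfying $\alpha_j(\alpha_i^\vee)=a_{ij}$. Put
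\[
\fh'=\bigoplus_i\CC\alpha_i^\vee,\qquad \fz=\bigcap_i\ker\alpha_i\subset\fh',\qquad \ft=\fh/\fz,\qquad E=\fh'/\fz .
\]
Choose $\omega_i\in\fh^*$ with $\omega_i(\alpha_j^\vee)=\delta_{ij}$. For $J\subsetneq I$, let $W_J$ be the subgroup generated by the $s_j$, $j\in J$, and let $W^J$ be the set of minimal representatives of $W/W_J$.

If $A$ is symmetrizable, let $d_1,\dots,d_n$ be positive integers with greatest common divisor 1 such that $d_ja_{ij}=d_ia_{ji}$. Fix a nondegenerate $W$-invariant form on $\fh$ with $(\alpha_j^\vee|h)=d_j\alpha_j(h)$. Its restriction to $\fh'$ has radical $\fz$. Affine matrices are symmetrizable.

If $A$ is indefinite, then so is its transpose, and by \cite[Theorem 4.3]{K1} there are positive integers $c_j$ with
\begin{equation}\label{eq:vinberg}
\textstyle\sum_j a_{ij}c_j<0\quad\text{for all } i.
\end{equation}

\subsection{Schubert classes}
Let $X_J=G/P_J$ be the flag ind-variety of type $J$, and let $X=X_\emptyset$. The torus $T$ whose character lattice is the root lattice acts on $X_J$, with fixed points indexed by $W/W_J$. In the untwisted affine case, $T$ is isogenous to the augmented torus of \cite{Y}.

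Let $k$ be $\ZZ$ or a field, let $R=H_T^*(\mathrm{pt};k)=k[\alpha_1,\dots,\alpha_n]$, and let $K$ be its fraction field. Real roots are primitive in the root lattice, so they are nonzero in $R$. We recall the theory of Kostant-Kumar and Arabia \cite{KK,Ar}, \cite[Chapter 11]{Ku}. The elements $D_i=\alpha_i^{-1}(s_i-1)$ of $K\rtimes W$ satisfy $D_i^2=0$ and the braid relations. They therefore define elements $D_w$, which form a left $K$-basis. Write
\begin{equation}\label{eq:xi}
u=\sum_{w\in W}\xi^w(u)D_w\qquad(u\in W).
\end{equation}
Then $\xi^w(u)\in R$ is homogeneous of polynomial degree $\ell(w)$. It vanishes unless $w\le u$, and $\xi^w(w)$ is a product of real roots. Restriction to the fixed points identifies
\[
\Lambda_J:=H^*_T(X_J;k)=\bigoplus_{w\in W^J}R\,\xi^w\ \subset\ \Map(W/W_J,R),
\]
and the $\xi^w$ are the Schubert classes. (The Schubert classes form an integral basis, so the statement for any $k$ follows from the one for $\CC$.) We write $\Lambda=\Lambda_\emptyset$.

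\subsection{Divided differences}
For $f:W\to K$ put
\[
(r_vf)(u)=f(uv),\qquad \beta_i(u)=u(\alpha_i),\qquad \partial_if=(r_{s_i}f-f)/\beta_i .
\]
If $f$ is extended to a left $K$-linear form on $K\rtimes W$, then $(\partial_if)(u)=f(uD_i)$. So the $\partial_i$ define operators $\partial_w$, with $(\partial_wf)(1)=f(D_w)$. From this and \eqref{eq:xi} we get
\begin{gather}
\partial_i\xi^w=\xi^{ws_i}\ \text{ if } ws_i<w,\qquad \partial_i\xi^w=0\ \text{ otherwise},\label{eq:dxi}\\
\partial_i(fg)=(\partial_if)\,g+(r_{s_i}f)\,\partial_ig,\label{eq:leibniz}\\
f(u)=\sum_w(\partial_wf)(1)\,\xi^w(u),\label{eq:newton}\\
\xi^w(uv)=\sum_{ab=w,\ \ell(a)+\ell(b)=\ell(w)}\xi^a(u)\cdot u\big(\xi^b(v)\big).\label{eq:coprod}
\end{gather}
If $f$ is right $W_J$-invariant, only $w\in W^J$ contribute to \eqref{eq:newton}.

The degree 2 Schubert classes $z_i=\xi^{s_i}$ satisfy
\begin{equation}\label{eq:z}
z_i(u)=\omega_i-u\omega_i,\qquad \beta_j=\alpha_j-\textstyle\sum_ia_{ij}z_i .
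\end{equation}
Hence $\beta_j\in\Lambda$, and $\Lambda$ is stable under the $\partial_i$ and the $r_v$. Finally, for $f\in\Lambda$ and a real root $\gamma$,
\begin{equation}\label{eq:gkm}
f(s_\gamma u)\equiv f(u)\pmod\gamma .
\end{equation}
Indeed, if $\gamma=uv\alpha_i$, the difference is $\gamma\cdot(\partial_ir_{v^{-1}}f)(uv)$.

\section{The fixed point arrangement of Kac-Moody flag varieties}

\subsection{Coordinates}
The classes $\alpha_i$ and $z_i$ form a basis of $H^2_T(X)$. We use them to identify $H_2^T(X)$ with $\ft\oplus\fh'$, the second component being $z=\sum z_i\alpha_i^\vee$. Let $\bar h$ denote the image of $h\in\fh$ in $\ft$. By \eqref{eq:z}, the subspace attached to $u\in W$ is
\begin{equation}\label{eq:V}
V_u=\{(\bar h,\ h-u^{-1}h)\mid h\in\fh\}.
\end{equation}
For $h\in\fh$ define
\[
Y_h=\begin{cases}\{y\in h+\fh'\mid |y|^2=|h|^2\}&\text{if $A$ is symmetrizable},\\ h+\fh'&\text{otherwise}.\end{cases}
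\]
Clearly $Wh\subset Y_h$. For symmetrizable $A$, the function $q(\bar h,z)=\frac12(|h|^2-|h-z|^2)$ is the quadratic form
\begin{equation}\label{eq:q}
q=\sum_jd_jz_j(\alpha_j-z_j)-\sum_{i<j}d_ja_{ij}z_iz_j .
\end{equation}
It is nondegenerate even when $A$ is singular, because $\ft$ is isotropic and is paired perfectly with $\fh'$.

\begin{theorem}\label{th:orbit}
Assume that $h\notin\fh'$ if $A$ is affine, and that $h\notin\fz$ if $A$ is indefinite. Then $Wh$ is Zariski dense in $Y_h$.
\end{theorem}

The proof is in section \ref{s:proof}, which is independent of sections \ref{s:ring} and \ref{s:complete}.

\begin{theorem}\label{th:cone}
If $A$ is symmetrizable, then
\[
\widehat H^*_T(X;\ZZ)=\ZZ[\alpha_1,\dots,\alpha_n,z_1,\dots,z_n]/(q),
\]
and the fixed point arrangement of $X$ is dense in the quadric cone $Q=\{q=0\}$. If $A$ is not symmetrizable, or if $J\neq\emptyset$, then
\[
\widehat H^*_T(X_J;\ZZ)=\ZZ[\alpha_1,\dots,\alpha_n,\ z_i\ (i\notin J)]
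\]
is a polynomial ring, and the arrangement is dense in $H_2^T(X_J)$.
\end{theorem}

\begin{proof}
Restriction to the fixed points is injective. So a polynomial $F(\alpha,z)$ is zero in $\Lambda$ exactly when it vanishes on every $V_u$. In that case, by \eqref{eq:V} and theorem \ref{th:orbit}, $F(\bar h,-)$ vanishes on $h-Y_h$ for all $h$ in a dense open subset of $\fh$.

If $A$ is not symmetrizable, this forces $F=0$. If $A$ is symmetrizable, then $h-Y_h$ is the fiber of $Q$ over $\bar h$. The form $q$ has rank $2n\ge4$, so it is irreducible, and $Q$ maps onto $\ft$. Hence $q$ divides $F$. Conversely, $q$ vanishes on every $V_u$. As $q$ is a primitive integral polynomial, Gauss's lemma gives the statement over $\ZZ$.

The ring $\widehat H^*_T(X_J;\ZZ)$ is the subring of $\Lambda$ generated by the $\alpha_i$ and the $z_i$ with $i\notin J$. It remains to note that every nonzero multiple of $q$ involves every $z_j$.
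\end{proof}

\section{The equivariant cohomology ring in indefinite type}\label{s:ring}

In this section $A$ is indefinite. Put $\epsilon=1$ if $A$ is symmetrizable and $J=\emptyset$, and $\epsilon=0$ otherwise.

\begin{theorem}\label{th:poly}
For every $J\subsetneq I$, the ring $H^*_T(X_J;\QQ)$ is a polynomial algebra over $\widehat H^*_T(X_J;\QQ)$ on a set of Schubert classes. The numbers $e_m$ of generators of degree $2m$ are determined by
\begin{equation}\label{eq:count}
\sum_{w\in W^J}t^{\ell(w)}=\frac{(1-t^2)^\epsilon}{(1-t)^{n-|J|}}\prod_{m\ge2}(1-t^m)^{-e_m}.
\end{equation}
Thus the subring generated in degrees $\le 2m$ has as its spectrum the product of $\Spec\widehat H^*_T(X_J;\QQ)$ with an affine space of dimension $e_2+\dots+e_m$.
\end{theorem}

The Schubert classes are rational, so we may work over $\CC$. Put
\[
H_J=H^*(X_J)=\Lambda_J/(\alpha_1,\dots,\alpha_n),\qquad H=H_\emptyset .
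\]
Let $S=\CC[z_1,\dots,z_n]$ be the ring of polynomials on $\fh'$. Let $\fa$ be the kernel of $S\to H$, and put $C=H/S_+H$. The operators $r_v$ and $\partial_i$ descend to $H$. By \eqref{eq:leibniz} and \eqref{eq:z}, the map $S\to H$ intertwines them with the usual $W$-action on $S$ and the operators $F\mapsto(F-s_iF)/\alpha_i$. For symmetrizable $A$, put $q_0=q(0,z)=-\frac12|z|^2$.

\begin{lemma}\label{l:kernel}
We have $\fa=(q_0)$ if $A$ is symmetrizable, and $\fa=0$ otherwise.
\end{lemma}

\begin{proof}
Let $Z\subset\fh'$ be the zero set of $\fa$. It is $W$-stable. Take $c_j$ as in \eqref{eq:vinberg}. The linear form $-\sum c_j\alpha_j|_{\fh'}$ is a combination of the $z_i$ with positive integer coefficients. Its class in $H$ is ample on every Schubert variety. These have unbounded dimension, so the class is not nilpotent.

By the Nullstellensatz, this form is nonzero at some $h\in Z$. Then $h\notin\fz$, so $Z\supset Y_h$ by theorem \ref{th:orbit}. If $A$ is not symmetrizable, we get $Z=\fh'$. Otherwise $q_0\in\fa$, so $|h|^2=0$ and $Z=\{q_0=0\}$. Finally $q_0$ is squarefree, since its rank is at least 2 by lemma \ref{l:rank}.
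\end{proof}

The next lemma goes back to Kac and Peterson \cite{K2,KP,Ki}. For the coproduct in its proof, see also \cite{LXZ}.

\begin{lemma}\label{l:hopf}
The algebra $C$ is a polynomial algebra on homogeneous generators. If $y_\nu\in H$ are homogeneous lifts of such generators, then $H$ is the polynomial algebra over $S/\fa$ on the $y_\nu$.
\end{lemma}

\begin{proof}
Form $\Lambda\otimes_R\Lambda$, where $\alpha_j$ acts on the first factor as $\beta_j$ and on the second as usual. Sending $f\otimes g$ to the function $(u,v)\mapsto f(u)\,u(g(v))$ is a ring homomorphism to $\Map(W\times W,R)$. It is injective by the triangularity of the $\xi^w$. So \eqref{eq:coprod} shows that pullback along the multiplication of $W$ is a ring homomorphism $\Lambda\to\Lambda\otimes_R\Lambda$, with $\xi^w\mapsto\sum\xi^a\otimes\xi^b$.

Its composite with the projection to $C\otimes C$ kills all $\alpha_i$ and $z_i$. This gives a graded algebra map $C\to C\otimes C$, which sends $c\in C_+$ to $c\otimes1+1\otimes c$ modulo $C_+\otimes C_+$. Now $C$ is connected, commutative, evenly graded and finite dimensional in each degree. By Hopf's theorem \cite[Theorem 3C.4]{Hat}, it is a polynomial algebra.

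The monomials $m_\mu$ in the $y_\nu$ lift a basis of $C$, so they generate $H$ over $S$. Suppose there is a nontrivial homogeneous relation $\sum F_\mu m_\mu=0$ in which no $F_\mu$ lies in $\fa$. Choose $F_{\mu_0}$ of least polynomial degree $l$. Its image in $H$ is $\sum_{\ell(w)=l}(\partial_wF_{\mu_0})\xi^w$ by \eqref{eq:dxi}. So $\partial_wF_{\mu_0}\ne0$ for some $w$ of length $l$.

Apply $\partial_w$ to the relation and expand by \eqref{eq:leibniz}. Modulo $S_+H$ we obtain
\[
\sum_{\deg F_\mu=l}(\partial_wF_\mu)\,m_\mu=0 .
\]
This is a nontrivial linear relation in $C$, which is a contradiction.
\end{proof}

To pass to $X_J$ we use Chevalley's argument \cite{Ch}, which does not need finite generation.

\begin{lemma}\label{l:chev}
Let $B\subset B'$ be connected graded commutative $\CC$-algebras, finite dimensional in each degree. Suppose $B'$ is a polynomial algebra on homogeneous generators $x_l$, and is a free graded $B$-module. Then $B$ is a polynomial algebra.
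\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be homogeneous lifts of a basis of $B_+/B_+^2$. They generate $B$. Suppose $F(f_1,\dots,f_m)=0$ is a nonzero weighted homogeneous relation of least degree. Let $F_i\in B$ be the value of the $i$th partial derivative of $F$. By minimality, the $F_i$ are not all zero.

Renumber so that $F_1,\dots,F_r$ minimally generate the ideal $(F_1,\dots,F_m)$ of $B$. For $j>r$ write $F_j=\sum_{i\le r}g_{ji}F_i$ with homogeneous $g_{ji}\in B$. Differentiating the relation gives
\[
\sum_{i\le r}F_i\Big(\frac{\partial f_i}{\partial x_l}+\sum_{j>r}g_{ji}\frac{\partial f_j}{\partial x_l}\Big)=0 .
\]
Expand the brackets in a homogeneous $B$-basis of $B'$. By the minimality of $F_1,\dots,F_r$, each bracket lies in $B_+B'$. Euler's formula then gives
\[
\deg(f_1)f_1+\sum_{j>r}\deg(f_j)g_{j1}f_j\ \in\ B\cap B_+B'_+ .
\]
A graded $B$-linear projection $B'\to B$ shows that this intersection is $B_+^2$. This contradicts the choice of the $f_i$.
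\end{proof}

\begin{lemma}\label{l:parabolic}
If $\epsilon=0$, then $H_J$ is a polynomial algebra.
\end{lemma}

\begin{proof}
Let $J'\subset J$. We claim that the $\xi^v$ with $v\in W_J\cap W^{J'}$ form a basis of $H_{J'}$ over $H_J$. The operators $\partial_j$ with $j\in J$ are $H_J$-linear. Given a relation $\sum f_v\xi^v=0$, apply $\partial_v$ for a longest $v$ with $f_v\neq0$; this gives $f_v=0$. So the $\xi^v$ are independent. They span by comparison of Hilbert series, since $W^{J'}=W^J\cdot(W_J\cap W^{J'})$ with lengths adding.

If $A$ is not symmetrizable, $H$ is a polynomial algebra by lemmas \ref{l:kernel} and \ref{l:hopf}. Lemma \ref{l:chev} then applies to $H_J\subset H$.

If $A$ is symmetrizable, choose $j\in J$. By the claim, $H=H_{\{j\}}\oplus z_jH_{\{j\}}$. So $H_{\{j\}}$ maps onto $C$, and we may choose the $y_\nu$ of lemma \ref{l:hopf} in $H_{\{j\}}$. The coefficient of $z_j^2$ in $q_0$ is nonzero. Hence the $z_i$ ($i\ne j$) and the $y_\nu$ generate a polynomial subalgebra of $H_{\{j\}}$, over which $H$ is free with basis $1,z_j$. This subalgebra must therefore equal $H_{\{j\}}$. Now apply lemma \ref{l:chev} to $H_J\subset H_{\{j\}}$.
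\end{proof}

\subsection{Proof of theorem \ref{th:poly}}
In a graded polynomial algebra, any homogeneous lift of a basis of the indecomposables is a system of polynomial generators. We apply this to $C$ if $\epsilon=1$, and to $H_J$ if $\epsilon=0$. By theorem \ref{th:cone} and the lemmas above, there are Schubert classes $y_\nu$ of degree at least 4 such that the map
\[
\widehat H^*_T(X_J)[t_\nu]\longrightarrow\Lambda_J,\qquad t_\nu\mapsto y_\nu,
\]
is bijective modulo $R_+$. By the graded Nakayama lemma it is surjective. It splits because $\Lambda_J$ is free over $R$, so its kernel vanishes by Nakayama's lemma again. Comparing Hilbert series gives \eqref{eq:count}. \qed

\begin{remark}
(1) Let $J=\emptyset$. For $n=2$ all $e_m$ vanish, so the full rational ring is generated in degree 2. For the Cartan matrix with $a_{12}=a_{21}=-2$, $a_{23}=a_{32}=-1$, $a_{13}=0$, formula \eqref{eq:count} gives
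\[
\prod_m(1-t^m)^{-e_m}=\frac{(1-t^2)(1-t^3)}{1-t^2-t^3}=1+t^5+t^7+\cdots .
\]
Here there are infinitely many generators, and the first has degree 10.

(2) Each $\xi^w(w)$ is a primitive polynomial. By triangularity and Gauss's lemma, a rational class is integral exactly when its restrictions to all fixed points are integral. So theorem \ref{th:poly} presents $H^*_T(X_J;\ZZ)$ as a ring of polynomials that are integral on the arrangement.

(3) Theorem \ref{th:poly} fails for affine $A$ with $n\ge3$. There the additional generators lie in the fraction field of $\widehat H^*_T(X)$, by \cite[Proposition 4.4]{Y}. That description also covers the twisted types: a twisted affine matrix is conjugate to an untwisted one by a diagonal matrix, and over $\CC$ this only rescales the $\alpha_i$ and the $\xi^w$.
\end{remark}

\section{Arrangements indexed by completions of the Weyl group}\label{s:complete}

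By \eqref{eq:newton}, a function on $W$ is a finite combination of Schubert classes when long divided differences annihilate it. We will verify this with the following lemma.

\begin{lemma}\label{l:nil}
Let $M$ be a vector space with operators $\partial_1,\dots,\partial_n$ and a commuting action of a group $\Gamma$. Suppose that $M$ is a union of finite dimensional unipotent $\Gamma$-modules, and that each element of $M^\Gamma$ is killed by all sufficiently long words in the $\partial_i$. Then the same holds for each element of $M$.
\end{lemma}

\begin{proof}
Let $M'\ne0$ be a finite dimensional submodule. The submodule $\sum_g(g-1)M'$ has smaller dimension. By induction it is killed by all words of some length $l$. Each of the finitely many words of length $l$ then maps $M'$ into $M^\Gamma$.
\end{proof}

\subsection{Characteristic zero}
Let $\bW$ be the complex proalgebraic completion of $W$. Its coordinate ring $\cO(\bW)$ consists of the matrix coefficients of all finite dimensional complex representations of $W$.

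The operators $r_u$ preserve each graded piece of $\Lambda$, and $f(u)=(r_uf)(1)$. So every $f\in\Lambda$ extends to a regular map $\bW\to R$. Each $g\in\bW$ thus defines a section $V_g$ of $\Spec\Lambda\to\ft$, given by $f\mapsto f(g)$. For $x\in\ft$ we get a homomorphism
\[
\ev_x:\Lambda\otimes_R\CC_x\to\cO(\bW),\qquad \ev_x(f)(g)=f(g)(x).
\]
Let $\bS_x\subset\bW$ be the stabilizer of $x$. Let $\bN_x\subset\bS_x$ be the kernel of its maximal prounipotent quotient.

\begin{theorem}\label{th:zero}
Let $A$ be indefinite with $n\ge3$. For every $x\neq0$ in $\ft$ and every $J\subsetneq I$, the map $\ev_x$ induces an isomorphism
\[
H^*_T(X_J)\otimes_R\CC_x\ \cong\ \{\phi\in\cO(\bW)\mid\phi(\nu gv)=\phi(g)\ \text{ for }\nu\in\bN_x,\ v\in W_J\}.
\]
In particular, every fiber of $\Spec H_T^*(X_J)\to\ft$ other than the one over $0$ is reduced, and the points given by $W$ are dense in it.
\end{theorem}

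\begin{proof}
Let $\cF\subset\cO(\bW)$ be the ring of left $\bN_x$-invariant functions. By density, \eqref{eq:coprod} holds for $u,v\in\bW$. Taking $u\in\bS_x$ and evaluating at $x$, we see that left translation by $\bS_x$ is unitriangular on the functions $\ev_x(\xi^w)$. So the image of $\ev_x$ lies in $\cF$. Put $b_j=\ev_x(\beta_j)$, so that $b_j(g)=\alpha_j(g^{-1}x)$.

\emph{Step 1: the left $\bS_x$-invariant functions are the polynomials in the $b_j$.} These functions are the pullbacks under $g\mapsto g^{-1}x$ of the regular functions on the orbit $O=\bW x$. So we must show that regular functions on $O$ extend to $\ft$.

Lift $x$ to $h\in\fh\smallsetminus\fz$. By lemma \ref{l:rank}, $\dim E\ge3$, so $Y_h$ is irreducible. By theorem \ref{th:orbit}, the $\bW$-orbit of each point of $Y_h\smallsetminus\fz$ is dense, hence open, in $Y_h$. So $Y_h\smallsetminus\fz$ is a single orbit, and $O$ is its image in $\ft$.

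If $h\notin\fh'$, then $O$ is the affine space $x+E$. For symmetrizable $A$ this holds because $(h|\fz)\ne0$, and $|y+c|^2=|y|^2+2(h|c)$ for $y\in h+\fh'$ and $c\in\fz$. If $h\in\fh'$, then $O=Z\smallsetminus\{0\}$, where $Z$ is either $E$ or a level set of a nondegenerate quadratic form on $E$. Such a $Z$ is normal of dimension at least 2. In both cases regular functions extend.

\emph{Step 2: divided differences act on $\cF$.} Let $\fl$ be as in section \ref{ss:indef}. The tangent space to $O$ at $y$ is $\fl y$. If $\alpha_j(y)=0$, then $\alpha_j(\fl y)\neq0$, by lemma \ref{l:open} and because $y\neq0$. So on every algebraic quotient of $\bW$ that acts on $\ft$, the function $b_j$ has nonzero differential at each of its zeros. Hence $b_j$ is a nonzerodivisor in $\cO(\bW)$, and it divides every function that vanishes on its zero set.

Let $\phi\in\cF$ and suppose $b_j(g)=0$. Then $gs_jg^{-1}$ is an involution in $\bS_x$. It lies in $\bN_x$, since prounipotent groups over $\CC$ have no torsion. So $\phi(gs_j)=\phi(g)$. We may therefore define
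\[
\partial_j\phi=(r_{s_j}\phi-\phi)/b_j\in\cO(\bW).
\]
This operation commutes with left translation by $\bS_x$, so it preserves $\cF$. Since $b_j$ is a nonzerodivisor, $\ev_x$ commutes with $\partial_j$.

\emph{Step 3: expansion in Schubert classes.} Let $F\in R$ act on $\cO(\bW)$ as multiplication by $g\mapsto F(g^{-1}x)$, and let $u\in W$ act as $r_u$. This is an action of $R\rtimes W$. The real roots act as right translates of the $b_j$, hence injectively. After inverting them, $D_j$ acts on $\cF$ as $\partial_j$. Apply \eqref{eq:xi} to $\phi\in\cF$ and evaluate at $1$. We get
\begin{equation}\label{eq:expand}
\phi(u)=\sum_w(\partial_w\phi)(1)\,\xi^w(u)(x)\qquad(u\in W).
\end{equation}
By step 1, the $\bS_x$-invariants lie in the image of $\ev_x$, so they are killed by long words in the $\partial_j$. By lemma \ref{l:nil}, $\partial_w\phi=0$ for all but finitely many $w$. Hence \eqref{eq:expand} shows that $\ev_x$ maps onto $\cF$.

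If $\phi=\ev_x(\sum c_w\xi^w)$ with $c_w\in\CC$, then $c_w=(\partial_w\phi)(1)$. So $\ev_x$ is injective. Finally, $\phi$ is right $W_J$-invariant if and only if $\partial_j\phi=0$ for all $j\in J$. By \eqref{eq:dxi}, this means that $c_w=0$ for $w\notin W^J$.
\end{proof}

\begin{remark}
The map $\bN_x\backslash\bW\to O$ is affine, and $O$ is open in its closure, which is affine. So the part of $\Spec\cF$ lying over $O$ is exactly $\bN_x\backslash\bW$. Consider the two maps $\alpha,\beta:\Spec\Lambda\to\ft$, which are the source and target maps of the groupoid in \cite{Y}. It follows that the $V_g$ cover the locus where $\alpha\neq0$ and $\beta\neq0$, and that the fiber over $(x,x)$ is the prounipotent group $\bS_x/\bN_x$.
\end{remark}

\subsection{Characteristic $p$}
Now let $A$ be affine or indefinite, and let $k$ be algebraically closed of characteristic $p>0$. We write $\ft_k=\Spec R$.

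Theorem \ref{th:cone} fails over $k$. Indeed, the $V_u$ are defined over $\FF_p$, so only finitely many of them are distinct, and $\Spec\widehat H^*_T(X_J;k)$ is their reduced union. The full ring sees more components.

Let $\Gamma\subset W$ be the kernel of the action on the root lattice modulo $p$. Put
\[
\bW_{(p)}=\varprojlim W/N,
\]
where $N$ runs over the normal subgroups of $W$ contained in $\Gamma$ for which $\Gamma/N$ is a finite $p$-group. This is a relative pro-$p$ completion in the sense of \cite{HM}. Bars will denote closures in $\bW_{(p)}$. For $x\in\ft_k(k)$, let $W(x)$ be the subgroup generated by the reflections $s_\gamma$ in the real roots with $\gamma(x)=0$.

\begin{theorem}\label{th:p}
Let $J\subsetneq I$.
\begin{enumerate}
\item Each class in $\Lambda_J=H_T^*(X_J;k)$ extends to a locally constant function on $\bW_{(p)}/\overline{W_J}$. This identifies $K\otimes_R\Lambda_J$ with the ring of all locally constant functions $\bW_{(p)}/\overline{W_J}\to K$.
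\item The scheme $\Spec\Lambda_J$ is reduced. Its irreducible components are the sections $V_g\cong\ft_k$ given by $f\mapsto f(g)$, one for each $g\in\bW_{(p)}/\overline{W_J}$.
\item $V_g$ and $V_{g'}$ meet over $x\in\ft_k(k)$ if and only if $g'\in\overline{W(x)}\,g\,\overline{W_J}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $u\in\Gamma$, formula \eqref{eq:coprod} reads $\xi^w(uv)=\sum\xi^a(u)\xi^b(v)$. So left translation by $\Gamma$ preserves the finite group $H_T^{2m}(X;\FF_p)$, and is unipotent for the filtration by $\ell(w)$. It therefore acts through a finite $p$-group. The kernel has finitely many $W$-conjugates, and their intersection is one of the subgroups $N$. So every class factors through some $W/N$.

Conversely, fix $N$ and put $M=\Map(W/N,K)$. The $\beta_i$ factor through $W/\Gamma$. So the $\partial_i$ act on $M$ and commute with left translation by $\Gamma$. This action of $\Gamma$ is unipotent, because $\Gamma/N$ is a $p$-group.

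The elements of $W/\Gamma$ give distinct ring homomorphisms $R\to K$. By Dedekind's lemma, $M^\Gamma=\Map(W/\Gamma,K)$ is spanned over $K$ by the functions $u\mapsto u(F)$ with $F\in R$. These are polynomials in the $\beta_i$. So they lie in $\Lambda$ and are killed by long words in the $\partial_i$. By lemma \ref{l:nil} and \eqref{eq:newton}, $M\subset K\otimes_R\Lambda$, and the right $W_J$-invariant elements of $M$ lie in $K\otimes_R\Lambda_J$.

(2) The ring of locally constant functions $\bW_{(p)}/\overline{W_J}\to R$ is reduced and contains $\Lambda_J$. It is generated over $R$ by idempotents, so it is integral over $\Lambda_J$. Its spectrum is the union of copies of $\ft_k$ indexed by $\bW_{(p)}/\overline{W_J}$. By lying over, the $V_g$ cover $\Spec\Lambda_J$. They are distinct by (1). As they are sections, none contains another.

(3) The condition is sufficient by \eqref{eq:gkm} and continuity. Suppose that $g'$ lies outside the compact set $\overline{W(x)}\,g\,\overline{W_J}$. Then $g$ and $g'$ lie in different $(W(x),W_J)$-double cosets of some $W/N$. Let $\phi:W/N\to k$ be the characteristic function of the double coset of $g$. By (1) it is a finite sum
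\[
\phi=\sum_{w\in W^J}c_w\xi^w,\qquad c_w=(\partial_w\phi)(1)\in K .
\]
We claim that the $c_w$ lie in the local ring $R_x$ of $\ft_k$ at $x$.

The group $W(x)$ fixes $x$, so it acts on $R_x$. Consider the functions $f:W\to R_x$ with $f(su)=s(f(u))$ for all $s\in W(x)$. They include $\phi$, so it suffices to show that they are stable under $\partial_i$. The equivariance is clearly preserved. With $\gamma=u\alpha_i$ we have
\[
(\partial_if)(u)=\big(f(s_\gamma u)-f(u)\big)/\gamma .
\]
If $\gamma(x)\ne0$, then $\gamma$ is a unit in $R_x$. If $\gamma(x)=0$, the numerator is $(s_\gamma-1)(f(u))$. This lies in $\gamma R_x$, because $s_\gamma$ acts trivially on $R/\gamma R$. The claim follows.

The class $\sum c_w(x)\xi^w\in\Lambda_J$ takes the value 1 on $V_g$ and the value 0 on $V_{g'}$ over $x$. So these sections do not meet there.
\end{proof}

\begin{remark}
For affine $A$ and odd $p$, the group $\bW_{(p)}$ is obtained from $W$ by tensoring the translation lattice with $\ZZ_p$. Part (1) is then an analogue of Mahler's theorem that the binomial coefficients span the locally constant functions $\ZZ_p\to\FF_p$.
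\end{remark}

\section{Proof of theorem \ref{th:orbit}}\label{s:proof}

\subsection{The affine case}
Here we argue as in \cite[Theorem 3.11]{Y}. We have $\fz=\CC c$ with $(h|c)\neq0$, and $|y+tc|^2=|y|^2+2t(h|c)$ for $y\in h+\fh'$. So $Y_h$ projects isomorphically onto $\bar h+E$. The translation subgroup of $W$ moves $\bar h$ by a nonzero multiple of a lattice spanning $E$ \cite[\S6.5]{K1}. Such an orbit is Zariski dense in $\bar h+E$.

\subsection{Notations in the indefinite case}\label{ss:indef}
From now on in this section, $A$ is indefinite. Let $\overline W$ be the Zariski closure of $W$ in $\GL(\fh)$. Let $L$ be its identity component and $\fl$ the Lie algebra of $L$. The group $W\cap L$ is dense in $L$. By \eqref{eq:vinberg} for the transposed matrix, there is a real vector $h_0\in\fh'$ with $\alpha_i(h_0)>0$ for all $i$.

\begin{lemma}\label{l:rank}
We have $\dim E\ge\min(n,3)$.
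\end{lemma}

\begin{proof}
Suppose that at most three simple roots satisfy a nontrivial real linear relation on $\fh'$. Evaluating at $h_0$ shows that the coefficients have both signs. So on $\fh'$ some $\alpha_i$ is a nonnegative combination of other simple roots. Evaluating at $\alpha_i^\vee$ gives $2\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:open}
For each $i$ we have $\CC\alpha_i^\vee+\fl\alpha_i^\vee=\fh'$ and $\CC\alpha_i+\fl\alpha_i=\ft^*$. In particular, the orbit $\CC^\times L\alpha_i^\vee$ is open in $\fh'$.
\end{lemma}

\begin{proof}
The second equality is the first one for the transposed matrix, so we prove the first.

A $W$-stable subspace of $\fh'$ not contained in $\fz$ contains a simple coroot. By indecomposability it is then all of $\fh'$. Thus $E$ is irreducible. If $w\neq1$, then $\alpha_j(wh_0)<0$ for some $j$. So the infinite group $W$ acts faithfully on $E$, and $L$ acts nontrivially. Since $L$ is normal, $E^L=0$, and $E$ is a semisimple $L$-module by Clifford's theorem. Hence $E$ has no trivial $L$-subquotient.

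Put $v=\alpha_i^\vee$ and let $M$ be the span of $Lv$. It is spanned by elements of the coroot lattice, namely by $(W\cap L)v$. Suppose that $s_jM\ne M$ for some $j$. Then $\alpha_j|_M\ne0$ and $\alpha_j^\vee\notin M$, so
\[
M\cap s_jM=M\cap\ker\alpha_j .
\]
This subspace is $L$-stable, so $M/(M\cap\ker\alpha_j)$ is a one-dimensional $L$-subquotient of $E$. The elements of the coroot lattice lying in $M$ have infinite cyclic image in it. So $W\cap L$ acts on it by $\pm1$, and the connected group $L$ acts trivially. This is a contradiction. Hence $M$ is $W$-stable, and $M=\fh'$.

It remains to show that $M'=\CC v+\fl v$ is $\fl$-stable. Decompose $\fl=\fl_+\oplus\fl_-$ under conjugation by $s_i$. An element $\eta\in\fl_+$ preserves $\CC v$. It preserves $M'$ because $\eta\zeta v=[\eta,\zeta]v+\zeta\eta v$ for $\zeta\in\fl$. An element $\eta\in\fl_-$ maps $\ker\alpha_i$ into $\CC v$. So its whole image lies in $\CC v+\CC\eta v\subset M'$.
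\end{proof}

The idea of the next proof comes from affine differential geometry, where a vanishing cubic form characterizes quadrics (Maschke, Pick, Berwald).

\begin{lemma}\label{l:semi}
Suppose that $W$ preserves the line spanned by a nonconstant homogeneous polynomial $f$ on $\fh'$. Then $A$ is symmetrizable.
\end{lemma}

\begin{proof}
The group $\overline W$ also preserves this line. So $f$ has no zero on the open orbits $\Omega_i=\CC^\times L\alpha_i^\vee$. Let $d=\deg f$. On a small ball in $\Omega_1$, choose a holomorphic function $F$ with $F^d=f^2$.

Let $v=cg\alpha_1^\vee$ be a point of the ball, with $c\in\CC^\times$ and $g\in L$. The linear map $\sigma=-gs_1g^{-1}$ of $\fh'$ fixes $v$ and is $-1$ on a complementary hyperplane $U$. It multiplies $f$ by a scalar, which is 1 because $f(v)\neq0$. So the germs of $F$ and $F\circ\sigma$ at $v$ agree. It follows that the third derivative of $F$ at $v$ vanishes on $U\times U\times U$.

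The second derivatives of $F$ are homogeneous of degree 0. By Euler's formula, the third derivative at $v$ also vanishes whenever one argument is $v$. So it is zero at every point of the ball. Therefore $F$ is a quadratic form, and $F^d=f^2$ on all of $\fh'$.

Each $s_j$ multiplies $F$ by a scalar. This scalar is 1, since $F(-\alpha_j^\vee)=F(\alpha_j^\vee)\neq0$. Invariance under $s_j$ implies that the polar form of $F$ pairs $\alpha_j^\vee$ with $y$ to $F(\alpha_j^\vee)\alpha_j(y)$. Hence the matrix $\big(F(\alpha_j^\vee)a_{ij}\big)$ is symmetric.
\end{proof}

\subsection{End of the proof}
Let $Z$ be the Zariski closure of $Wh$. It is the closure of an orbit of $\overline W$, so it is equidimensional. Choose $i$ with $\alpha_i(h)\ne0$. For $g\in L$, the variety $Z$ contains the point
\[
gs_ig^{-1}h=h-\alpha_i(g^{-1}h)\,g\alpha_i^\vee ,
\]
and $\alpha_i(g^{-1}h)\neq0$ on a dense open subset of $L$. By lemma \ref{l:open}, the projection $Z\smallsetminus\{h\}\to\PP(\fh')$ with center $h$ is dominant. So $\dim Z\ge n-1$.

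Suppose $A$ is not symmetrizable and $Z\ne h+\fh'$. Then $Z$ is a hypersurface in $h+\fh'$, and $W$ preserves its reduced equation up to scalars. The top degree part of this equation contradicts lemma \ref{l:semi}. So $Z=Y_h$.

Suppose $A$ is symmetrizable. Then $Z$ is a union of components of the quadric $Y_h$, whose equation has a quadratic part of rank $\dim E$. If $n\ge3$, then $Y_h$ is irreducible by lemma \ref{l:rank}. If $n=2$, then $\fh=E$, and $Y_h$ is either an irreducible conic or the pair of isotropic lines, which $s_1$ interchanges. In all cases $Z=Y_h$. \qed

\section{Application to moment maps}

\subsection{Moment images of the fixed points}
Let $\lambda\in\fh^*$ be a dominant integral weight with $\lambda|_{\fh'}\neq0$. Linearize the corresponding line bundle on $X$ so that $T$ acts trivially on its fiber at the base point. Its equivariant Chern class is then $\sum\lambda(\alpha_i^\vee)z_i$. The value of the moment map at a fixed point is the restriction of this class \cite[Proposition 7.3]{Y}. By \eqref{eq:z}, the fixed point $u$ is sent to $\lambda-u\lambda\in\ft^*$.

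\begin{cor}\label{c:moment}
If $A$ is symmetrizable, the Zariski closure of the moment image of $X^T$ is the quadric
\[
\{\mu\in\ft^*\mid|\mu|^2=2(\lambda|\mu)\}.
\]
If $A$ is not symmetrizable, this image lies on no algebraic hypersurface of $\ft^*$.
\end{cor}

\begin{proof}
Apply theorem \ref{th:orbit} to the transposed matrix and the point $\lambda$. In the indefinite case, the hypothesis is that $\lambda|_{\fh'}\ne0$. In the affine case, it is that $\lambda$ is not in the span of the roots. This holds because the canonical central element is a positive combination of all the simple coroots, so that $\lambda$ does not vanish on it.
\end{proof}

\begin{thebibliography}{ADLM}

\bibitem[An]{An} D. Anderson, \emph{Integral equivariant cohomology of affine Grassmannians}, arXiv:2305.19895.

\bibitem[Ar]{Ar} A. Arabia, \emph{Cohomologie $T$-\'equivariante de la vari\'et\'e de drapeaux d'un groupe de Kac-Moody}, Bull. Soc. Math. France 117 (1989).

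\bibitem[AP]{AP} M. Atiyah and A. Pressley, \emph{Convexity and loop groups}, in Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem[ADLM]{ADLM} J. Audibert, S. Douba, G.-S. Lee and L. Marquis, \emph{Zariski-closures of linear reflection groups}, arXiv:2504.01494.

\bibitem[BH]{BH} Y. Benoist and P. de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. 140 (2004).

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant-Whittaker reduction}, Mosc. Math. J. 8 (2008).

\bibitem[Ch]{Ch} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{On the spectrum of the equivariant cohomology ring}, Canad. J. Math. 62 (2010).

\bibitem[HM]{HM} R. Hain and M. Matsumoto, \emph{Relative pro-$\ell$ completions of mapping class groups}, J. Algebra 321 (2009).

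\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem[K1]{K1} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[K2]{K2} V. Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in Infinite Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985.

\bibitem[KP]{KP} V. Kac and D. Peterson, \emph{Generalized invariants of groups generated by reflections}, in Geometry Today (Rome, 1984), Birkh\"auser, 1985.

\bibitem[Ki]{Ki} N. Kitchloo, \emph{On the topology of Kac-Moody groups}, arXiv:0810.0851.

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac-Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

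\bibitem[LXZ]{LXZ} M. Lanini, R. Xiong and K. Zainoulline, \emph{Structure algebras, Hopf algebroids and oriented cohomology of a group}, arXiv:2303.02409.

\bibitem[Lo]{Lo} J. L\"owit, \emph{Equivariant $K$-theory ring of the affine Grassmannian as deformation to normal cone}, arXiv:2609.12889.

\bibitem[Mo]{Mo} R. Moody, \emph{Polynomial invariants of isometry groups of indefinite quadratic lattices}, T\^ohoku Math. J. 30 (1978).

\bibitem[Y]{Y} Z. Yun, \emph{Goresky-MacPherson calculus for the affine flag varieties}, Canad. J. Math. 62 (2010); arXiv:0712.4395.

\bibitem[ZJ]{ZJ} X. Zhao and C. Jin, \emph{Polynomial invariants of Weyl groups for Kac-Moody groups}, Pacific J. Math. 269 (2014), 491--509.

\bibitem[ZJZ]{ZJZ} X. Zhao, C. Jin and J. Zhang, \emph{Poincar\'e series and rational cohomology rings of Kac-Moody groups and their flag manifolds}, arXiv:1301.2647.

\end{thebibliography}

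\end{document}
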